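\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ab}{\mathfrak{ab}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
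\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Cartan--Helgason theorem for supersymmetric pairs and arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\fg,\fk)$ be a supersymmetric pair with an Iwasawa decomposition. Sherman found the highest weights of the finite-dimensional highest weight $\fg$-modules having a $\fk$-coinvariant, but for several families of pairs only with respect to selected bases of the restricted root system. We determine these weights for every pair and every base, by a deformation argument that carries singular reflections through critical weights. We also classify the finite-dimensional simple $\gl(m|2n)$-modules having an $\osp(m|2n)$-coinvariant. The classification disproves Sherman's conjectural criterion for simplicity.
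\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

For a symmetric pair of reductive Lie algebras, the Cartan--Helgason theorem \cite{H} reads off from the highest weight whether a finite-dimensional simple module occurs in the functions on the symmetric space. The answer is a dominance condition together with a parity condition, and it has the same form for all positive systems.

\subsection{The questions for superalgebras}
Let $\fg$ be $\gl(m|n)$, $\osp(m|2n)$ or an exceptional simple Lie superalgebra over $\C$. Let $\fk$ be the fixed subalgebra of an involution $\theta$ preserving a nondegenerate invariant form $(-,-)$. Choose an even Cartan subspace $\fa$, with restricted root system $\Delta\subseteq\fa^*$. As in \cite{Sh}, we assume the Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn_\Sigma$ for the bases $\Sigma$ of $\Delta$.

Bases need not be conjugate, and finite-dimensional highest weight modules need not be simple. The classical question therefore splits into the following two, which we label as in \cite{Sh}.

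\medskip
\textbf{Question B.} Given $\Sigma$, what is the set $P_\Sigma^+\subseteq\fa^*$ of highest weights of finite-dimensional highest weight modules $V$ with $(V^*)^\fk\neq0$?

\medskip
\textbf{Question C.} Which finite-dimensional simple modules have a nonzero $\fk$-coinvariant?

\subsection{Previously known results}
Alldridge and Schmittner \cite{AS} proved that $P_\Sigma^+$ contains the weights which satisfy the classical conditions and are high enough. Sherman \cite{Sh} attached to each $\lambda\in\fa^*$ a highest weight module $V_\Sigma(\lambda)$, finite-dimensional exactly when $\lambda\in P_\Sigma^+$. Extending Serganova's use of odd reflections \cite{S}, he studied it through \emph{singular reflections} $\Sigma\mapsto r_\alpha\Sigma$. At certain \emph{critical} weights the module ceases to be of highest weight after the reflection, and \cite{Sh} can handle such a weight only at the last reflection of a sequence. For the pairs
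\begin{equation}\label{eq:open}
\begin{gathered}
(\gl(m|2n),\osp(m|2n)),\qquad(\osp(2m|2n),\gl(m|n)),\qquad(\ab(1|3),\fsl(1|4)),\\
(\osp(m|2n),\osp(r|2s)\times\osp(m-r|2n-2s)),
\end{gathered}
\end{equation}
the main theorem \cite[Thm.~1.1]{Sh} answers Question B only for particular bases.

For the first pair in \eqref{eq:open}, Sergeev and Veselov \cite{SV} described the spherical Kac modules and treated Question C under a typicality hypothesis. Sahi and Salmasian \cite{SS} showed that the simple submodules of the polynomial functions on $S^2\C^{m|2n}$ are spherical. A general answer to Question C is conjectured in \cite[Conj.~1.2]{Sh}. Singular reflections have since been used to prove the Harish-Chandra isomorphism for supersymmetric pairs \cite{RSSS}, but we know of no later work settling either question.

\subsection{Main results}
Write $\pair\lambda\alpha=(\lambda,\alpha)/(\alpha,\alpha)$ when $(\alpha,\alpha)\neq0$, and let $\N=\{0,1,2,\dots\}$. Let $\Pi$ be the base of the restricted root system of $(\fg_{\bar0},\fk_{\bar0})$ induced by $\Sigma$. For $\gamma\in\Pi$, call $\lambda$ \emph{$\gamma$-dominant} if $\pair\lambda\gamma$ lies in $\N$, and in $2\N$ when $2\gamma\in\Delta$. The weights that are $\gamma$-dominant for all $\gamma\in\Pi$ form the classical monoid $P_0^+$.

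A root $\alpha$ is \emph{singular} if none of its multiples is a root of $(\fg_{\bar0},\fk_{\bar0})$. In that case $\dim\fg_\alpha=(0|2n_\alpha)$, with $n_\alpha=1$ if $(\alpha,\alpha)=0$. For \emph{every} $\lambda\in\fa^*$ put
\begin{equation}\label{eq:refl}
r_\alpha\lambda=\begin{cases}
\lambda-2k\alpha&\text{if }(\lambda,\alpha)=k(\alpha,\alpha)\text{ with }k\in\{0,\dots,n_\alpha-1\},\\
\lambda-2n_\alpha\alpha&\text{otherwise.}
\end{cases}
\end{equation}
This is the rule of \cite{Sh}, extended to critical weights. A singular root $\alpha\in\Sigma$ thus transforms $(\Sigma,\lambda)$ into $(r_\alpha\Sigma,r_\alpha\lambda)$, without changing $\Pi$.

\begin{thm}\label{thm:B}
For every pair $(\fg,\fk)$ as above and every base $\Sigma$, a weight $\lambda\in\fa^*$ lies in $P_\Sigma^+$ if and only if $\lambda$ and all weights obtained from $(\Sigma,\lambda)$ by successive singular reflections lie in $P_0^+$. For $\lambda\in P_0^+$ it suffices to test, for each $\gamma\in\Pi$, one sequence of reflections that does not depend on $\lambda$.
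\end{thm}

This answers Question B in full. Theorem \ref{thm:explicit} turns the criterion into explicit inequalities, for every base of every pair in \eqref{eq:open}.

\subsection{Simple spherical modules}
Now let $(\fg,\fk)=(\gl(m|2n),\osp(m|2n))$, with $m,n\geq1$ and the upper triangular Borel subalgebra. Put $\nu_j=(\delta_{2j-1}+\delta_{2j})/2$. For $\lambda=\sum a_i\epsilon_i+\sum b_j\nu_j$ define
\begin{equation}\label{eq:XY}
\begin{aligned}
x_i&=a_i+m+1-i,&\qquad X(\lambda)&=\{x_1,\dots,x_m\},\\
y_j&=2j-b_j/2,& Y(\lambda)&=\{y_1-1,y_1,\dots,y_n-1,y_n\}.
\end{aligned}
\end{equation}
An \emph{obstruction} for $\lambda$ is a pair $(q,k)$, with $q\in X(\lambda)$ and $k$ a positive integer, such that
\[
q,q-1,\dots,q-2k+1\in Y(\lambda),\qquad q-2k\notin Y(\lambda),\qquad q-1,q-2,\dots,q-2k\notin X(\lambda).
\]

\begin{thm}\label{thm:C}
A finite-dimensional simple $\gl(m|2n)$-module has a nonzero $\osp(m|2n)$-coinvariant if and only if its highest weight has the form $\lambda=\sum a_i\epsilon_i+\sum b_j\nu_j$, all differences $a_i-a_{i+1}$ and $b_j-b_{j+1}$ lie in $2\N$, and $\lambda$ has no obstruction.
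\end{thm}

\begin{cor}\label{cor:conj}
Conjecture 1.2 of \cite{Sh} is false. It fails for the pair $(\gl(3|4),\osp(3|4))$ and the weight $2\epsilon_1-\delta_3-\delta_4$.
\end{cor}

We do not answer Question C for the other pairs.

\subsection{Method of proof}
We place all the modules $V_\Sigma(\lambda)$ in one algebra of formal functions, where their generators depend polynomially on $\lambda$. Integrability for $\gamma\in\Pi$ is then a closed condition on each hyperplane $(\lambda,\gamma)=\mathrm{const}$. Along a well chosen sequence of reflections, $\lambda$ can be deformed inside its hyperplane so that no critical weight is met, while each reflection subtracts the same multiple of its root as before. The rank one results of \cite{Sh} apply to the deformed weight, and we pass to the limit.

For Theorem \ref{thm:C}, an obstruction produces a proper submodule by an adaptation of Shapovalov's construction of singular vectors \cite{Sha}. The converse combines Brundan's computation of extensions \cite{B} with a parity argument.

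\subsection{Outline}
Section \ref{sec:roots} collects the root data. Section \ref{sec:weights} contains the deformation argument, and Section \ref{sec:explicit} applies it to each pair. Theorem \ref{thm:C} and Corollary \ref{cor:conj} are proved in Section \ref{sec:simple}.

\section{Restricted root systems}\label{sec:roots}

\subsection{Bases and paths}
We use the following facts from \cite[Sec.~2]{Sh}. The centralizer of $\fa$ is $\fm\oplus\fa$ with $\fm\subseteq\fk$. The algebra $\fn_\Sigma$ is generated by the $\fg_\alpha$ with $\alpha\in\Sigma$, and its opposite $\fn_\Sigma^-$ by the $\fg_{-\alpha}$. The roots of $(\fg_{\bar0},\fk_{\bar0})$ are called \emph{even}, and the elements of $\Pi$ \emph{principal}. For singular $\alpha\in\Sigma$, the positive roots of $r_\alpha\Sigma$ are those of $\Sigma$ with $\alpha$ replaced by $-\alpha$.

For $\alpha\in\Delta$ and $\gamma\in\Pi$, the number $\pair{2\alpha}\gamma$ is an integer, and it is even if $2\gamma\in\Delta$. Hence \eqref{eq:refl} preserves the integrality and parity conditions in the definition of $P_0^+$.

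\begin{definition}
A \emph{path} from $\Sigma=\Sigma_0$ is a sequence of singular roots $\alpha_1,\dots,\alpha_l$, $l\geq0$, with $\alpha_i\in\Sigma_{i-1}$, where $\Sigma_i=r_{\alpha_i}\Sigma_{i-1}$. It is a \emph{path to} $\gamma\in\Pi$ if $\gamma$ or $\gamma/2$ belongs to $\Sigma_l$.
\end{definition}

There is a path to every principal root \cite[Cor.~2.25]{Sh}.

\subsection{The list of pairs}\label{sec:list}
We may assume $\fg_{\bar1}\neq0$. By the classification (see \cite[Sec.~4]{Sh}, and \cite[Sec.~3]{SV} for the root multiplicities of the classical series), the pairs are those in Table \ref{table} and three exceptional ones, which we treat in Section \ref{sec:exc}.

\begin{table}[ht]
\caption{}\label{table}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
$(\fg,\fk)$&type&$\kappa$&conditions for $P_0^+$\\ \hline
$(\gl(r|2s),\osp(r|2s))$&A&$-1/2$&none\\ \hline
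$(\gl(m|n),\gl(r|s)\times\gl(m-r|n-s))$,&B&$-1$&$a_r,b_s\in2\N$\\
\quad $2r\leq m$, $2s\leq n$&&&\\ \hline
$(\osp(2m|2r),\gl(m|r))$, $s=\lfloor m/2\rfloor$&B&$-1/2$&$a_r,b_s\in2\N$\\ \hline
$(\osp(m|2n),\osp(r|2s)\times\osp(m-r|2n-2s))$,&B&$-1/2$&$a_r\in\N$, $b_s\in2\N$\\
\quad $2r<m$, $2s\leq n$&&&\\ \hline
$(\osp(2r|4s+2d),\osp(r|2s)\times\osp(r|2s+2d))$,&D&$-1/2$&$a_{r-1}+a_r,\ b_s\in2\N$\\
\quad $d\geq0$&&&\\ \hline
$(\mathfrak d(2,1;\kappa),\osp(2|2)\times\mathfrak{so}(2))$, $r=s=1$&B&$\kappa$&$a_1,b_1\in2\N$\\ \hline
$(\ab(1|3),\fsl(1|4))$, $r=s=1$&B&$-3$&$a_1,b_1\in2\N$\\ \hline
\end{tabular}
\end{table}

In each row, $\fa^*$ has an orthogonal basis of \emph{letters} of two kinds, $\epsilon_1,\dots,\epsilon_r$ and $\nu_1,\dots,\nu_s$. We scale the form so that $(\epsilon_i,\epsilon_i)=1$ and $(\nu_j,\nu_j)=\kappa$. The types have the following meaning, where $z,w$ denote distinct letters.
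\begin{enumerate}
\item[(A)] The roots are the differences $z-w$.
\item[(B)] The roots are all $\pm z\pm w$ and some of the $\pm z,\pm2z$. Every letter has a multiple which is an even root.
\item[(D)] As in (B), except that $2\epsilon_i\notin\Delta$ and $\dim\fg_{\epsilon_i}=(0|2d)$. Thus $\epsilon_i$ is a singular root if $d>0$, and is not a root if $d=0$.
\end{enumerate}
A root involving two letters of the same kind is even. A root $\alpha$ involving letters of both kinds is singular, with $n_\alpha=2$ in the last row and $n_\alpha=1$ in the others.

\subsection{Bases as words}\label{sec:words}
Let $\Sigma$ be any base of a pair in the table, defined by a generic real functional $\phi$ on the span of the letters. In types B and D, change the signs of the letters so that $\phi$ is positive on them. Then renumber so that $\phi$ decreases along the $\epsilon_i$ and along the $\nu_j$. These changes of coordinates preserve the description above. Listing all letters by decreasing value of $\phi$ gives a \emph{word}, which determines $\Sigma$.

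The differences of adjacent letters are simple roots. In types B and D the remaining simple root is the least positive multiple of the last letter that is a root, or the sum of the last two letters if there is no such multiple. The reflection in the difference of two adjacent letters of different kinds exchanges these letters.

For a letter $z$, let $z^+$ be the next letter of the same kind, or $0$ if there is none. Call every letter \emph{active}, except for $\epsilon_r,\nu_s$ in type A and $\epsilon_r$ in type D. Then $\Pi$ consists of one positive multiple $\gamma_z$ of $z-z^+$ for each active $z$, together with $\epsilon_{r-1}+\epsilon_r$ in type D when $r\geq2$. The weight $\sum a_i\epsilon_i+\sum b_j\nu_j$ lies in $P_0^+$ exactly when all $a_i-a_{i+1}$ and $b_j-b_{j+1}$ lie in $2\N$ and the last column of the table holds. Conditions involving a nonexistent coefficient are omitted.

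\section{Spherical weights}\label{sec:weights}

\subsection{Formal functions}
Let $M_\Sigma(\lambda)$ be induced from the character $\lambda$ of $\fm\oplus\fa\oplus\fn_\Sigma$. It has a unique nonzero $\fk$-coinvariant up to a scalar, and $V_\Sigma(\lambda)$ is its quotient by the largest submodule on which this coinvariant vanishes \cite[Sec.~3.2]{Sh}.

Let $\FF=(\UU\fg/\fk\,\UU\fg)^*$ be the module coinduced from the trivial $\fk$-module. It is a supercommutative algebra on which $\fg$ acts by derivations. The functional $\ev(f)=f(1)$ is a $\fk$-coinvariant, and its kernel contains no nonzero submodule. The Iwasawa decomposition gives
\[
\UU\fg=S(\fa)\oplus(\fk\,\UU\fg+\UU\fg\,\fn_\Sigma).
\]
Let $f_\lambda=f^\Sigma_\lambda\in\FF$ be evaluation at $\lambda$ on the first summand and zero on the second. For all $u,u'\in\UU\fg$, the number $(uf_\lambda)(u')$ is a polynomial function of $\lambda$.

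\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The $\fn_\Sigma$-invariant vectors of weight $\lambda$ in $\FF$ are the multiples of $f_\lambda$. In particular $f_\lambda f_\mu=f_{\lambda+\mu}$.
\item We have $\fm f_\lambda=0$ and $\UU\fg\,f_\lambda\cong V_\Sigma(\lambda)$.
\item If $\alpha\in\Sigma$ and $(\lambda,\alpha)=0$, then $\fg_{-\alpha}f_\lambda=0$.
\item If $f_\mu\in\UU\fg\,f_\lambda$, then $\lambda-\mu\in2\N\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second summand is stable under right multiplication by $\fa$, so $f_\lambda$ is an invariant vector of weight $\lambda$. Any such vector $f$ vanishes on the second summand and agrees with $\ev(f)f_\lambda$ on the first.

(2) For $x\in\fm$, the vector $xf_\lambda$ is invariant, has weight $\lambda$ and is killed by $\ev$, so it is zero. Hence $\UU\fg\,f_\lambda$ is a quotient of $M_\Sigma(\lambda)$, and its coinvariant $\ev$ vanishes on no nonzero submodule.

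For the remaining parts, note that $y+\theta y\in\fk$ gives
\begin{equation}\label{eq:theta}
\ev(yf)=-\ev(\theta(y)f),\qquad y\in\fg_{-\alpha},\quad\theta(y)\in\fg_\alpha.
\end{equation}

(3) By invariance of the form, $[\fg_\alpha,\fg_{-\alpha}]$ lies in the sum of $\fm$ and the line in $\fa$ dual to $\alpha$. So it kills $f_\lambda$. The other simple root spaces commute with $\fg_{-\alpha}$. Thus $yf_\lambda$ is $\fn_\Sigma$-invariant for $y\in\fg_{-\alpha}$, and it vanishes by (1) and \eqref{eq:theta}.

(4) Suppose $\ev$ is nonzero on the weight space of $\UU\fg\,f_\lambda$ of some weight $\mu\neq\lambda$. That space is spanned by vectors $yf$ with $y\in\fg_{-\alpha}$, $\alpha\in\Sigma$, and $f\in\UU\fg\,f_\lambda$ of weight $\mu+\alpha$. By \eqref{eq:theta}, $\ev$ is also nonzero in some weight $\mu+2\alpha$. Repeating this, we must arrive at $\lambda$.
\end{proof}

From now on we identify $V_\Sigma(\lambda)$ with $\UU\fg\,f_\lambda^\Sigma\subseteq\FF$.

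\subsection{Integrability}
For $\gamma\in\Pi$, let $\fl_\gamma\subseteq\fg_{\bar0}$ be the sum of the $\fa$-weight spaces of $\fg_{\bar0}$ with weights in $\Z\gamma$. Call a $\fg$-module \emph{$\gamma$-finite} if this Levi subalgebra acts on it locally finitely. The $\fl_\gamma$-finite vectors of any module form a $\fg$-submodule, so $V_\Sigma(\lambda)$ is $\gamma$-finite exactly when $\dim\UU\fl_\gamma f_\lambda<\infty$.

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item We have $\lambda\in P_\Sigma^+$ if and only if $V_\Sigma(\lambda)$ is $\gamma$-finite for all $\gamma\in\Pi$.
\item If $V_\Sigma(\lambda)$ is $\gamma$-finite, then $\lambda$ is $\gamma$-dominant. The converse holds if $\gamma$ or $\gamma/2$ lies in $\Sigma$.
\item In each hyperplane $2\pair\lambda\gamma=N$, the weights $\lambda$ for which $V_\Sigma(\lambda)$ is $\gamma$-finite form a Zariski closed set.
\end{enumerate}
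\end{lemma}

\begin{proof}
Part (1) is \cite[Lem.~3.8]{Sh}. The first claim of (2) is the classical Cartan--Helgason theorem for the $\fl_\gamma$-module $\UU\fl_\gamma f_\lambda$. For the converse let $\alpha\in\Sigma$ be $\gamma$ or $\gamma/2$. By \cite[Thm.~3.14]{Sh}, $\gamma$-dominance of $\lambda$ gives $(\fg_{-\alpha})^jf_\lambda=0$ for large $j$. So $\sum_j(\fg_{-\alpha})^jf_\lambda$ is finite-dimensional, and it contains $\UU\fl_\gamma f_\lambda$.

In (3) the set is empty unless $N\in\N$. The module $\UU\fl_\gamma f_\lambda$ has weights $\lambda-j\gamma$, $j\in\N$, with finite multiplicities. If it is finite-dimensional, its weights are stable under the reflection in $\gamma$, which forces $j\leq N$. So $\gamma$-finiteness is equivalent to $uf_\lambda=0$ for all $u\in\UU\fl_\gamma$ of weight $-j\gamma$ with $j>N$. These are polynomial equations in $\lambda$.
\end{proof}

\subsection{Singular reflections of highest weights}
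Let $\alpha$ be singular. Call $\lambda$ \emph{$\alpha$-degenerate} if the first case of \eqref{eq:refl} occurs. Following \cite{Sh}, call $\lambda$ \emph{$\alpha$-critical} if $(\alpha,\alpha)\neq0$ and $\pair\lambda\alpha\in\{n_\alpha+1,\dots,2n_\alpha\}$. No weight is both.

\begin{lemma}\label{lem:incl}
If $\alpha\in\Sigma$ is singular, then $V_{r_\alpha\Sigma}(r_\alpha\lambda)\subseteq V_\Sigma(\lambda)$. Equality holds if $\lambda$ is not $\alpha$-critical.
\end{lemma}

\begin{proof}
By \cite[Lems.~3.17 and 3.19]{Sh}, the two modules are isomorphic if $\lambda$ is not critical, and $V_\Sigma(\lambda-2k\alpha)$ embeds in $V_\Sigma(\lambda)$ if $\pair\lambda\alpha=n_\alpha+k$ with $1\leq k\leq n_\alpha$. By Lemma \ref{lem:F}(1), these give an equality and an inclusion of submodules of $\FF$. In the second case $\mu=\lambda-2k\alpha$ satisfies $\pair\mu\alpha=n_\alpha-k$. Thus $\mu$ is degenerate and $r_\alpha\mu=\lambda-2n_\alpha\alpha=r_\alpha\lambda$. Therefore $V_{r_\alpha\Sigma}(r_\alpha\lambda)=V_\Sigma(\mu)\subseteq V_\Sigma(\lambda)$.
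\end{proof}

\subsection{Passing through critical weights}
Given a path $\alpha_1,\dots,\alpha_l$ and a weight $\lambda=\lambda_0$, put $\lambda_i=r_{\alpha_i}\lambda_{i-1}$. We call $\lambda_l$ the \emph{final weight}. The $i$th step is called degenerate or critical if $\lambda_{i-1}$ is $\alpha_i$-degenerate or $\alpha_i$-critical. Lemmas \ref{lem:int}(2) and \ref{lem:incl} give the following.

\begin{cor}\label{cor:nec}
If $V_\Sigma(\lambda)$ is $\gamma$-finite, then all weights along every path from $\Sigma$ are $\gamma$-dominant.
\end{cor}

\begin{prop}\label{prop:deform}
Let $\alpha_1,\dots,\alpha_l$ be a path to $\gamma\in\Pi$, and let $\lambda\in\fa^*$. Let $E$ be the span of $\gamma$ and the roots of the degenerate steps. Suppose that $\lambda_l$ is $\gamma$-dominant and that no critical step has its root in $E$. Then $V_\Sigma(\lambda)$ is $\gamma$-finite.
\end{prop}

\begin{proof}
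Let $U$ be the set of $\zeta\in E^\perp$ such that, whenever $\alpha_i\notin E$, the weight $\lambda_{i-1}+\zeta$ is neither $\alpha_i$-degenerate nor $\alpha_i$-critical. The form on $\fa^*$ is nondegenerate, so $(-,\alpha_i)$ is nonzero on $E^\perp$ for these $i$. Hence $U$ is the complement of finitely many affine hyperplanes in $E^\perp$, and is Zariski dense in it.

Let $\zeta\in U$. We claim that for each $i$ the weight $\lambda_{i-1}+\zeta$ is not $\alpha_i$-critical, and that
\[
r_{\alpha_i}(\lambda_{i-1}+\zeta)=\lambda_i+\zeta.
\]
If $\alpha_i\in E$, this holds because $(\zeta,\alpha_i)=0$ and the $i$th step is not critical. If $\alpha_i\notin E$, then $\lambda_{i-1}$ is not degenerate by the definition of $E$, and $\lambda_{i-1}+\zeta$ is neither degenerate nor critical by the definition of $U$. So $r_{\alpha_i}$ subtracts $2n_{\alpha_i}\alpha_i$ from both, and the claim follows.

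Lemma \ref{lem:incl} now gives $V_\Sigma(\lambda+\zeta)=V_{\Sigma_l}(\lambda_l+\zeta)$. Since $(\zeta,\gamma)=0$, this module is $\gamma$-finite by Lemma \ref{lem:int}(2). By Lemma \ref{lem:int}(3), $V_\Sigma(\lambda+\zeta)$ is then $\gamma$-finite for every $\zeta\in E^\perp$, including $\zeta=0$.
\end{proof}

Call a path to $\gamma$ \emph{independent} if $\alpha_1,\dots,\alpha_l,\gamma$ are linearly independent. For such a path the hypothesis on $E$ holds for every $\lambda$.

\begin{cor}\label{cor:indep}
Given an independent path to $\gamma$, the module $V_\Sigma(\lambda)$ is $\gamma$-finite if and only if the final weight is $\gamma$-dominant.
\end{cor}

\section{Explicit description of the spherical weights}\label{sec:explicit}

We now choose a path to each principal root. It will be independent except possibly for the root $\epsilon_{r-1}+\epsilon_r$ in type D.

\subsection{The roots $\gamma_z$}\label{sec:gammaz}
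Take a pair from Table \ref{table} and a base, written as a word. For a letter $z$, let $w_1,\dots,w_l$ be the letters between $z$ and $z^+$, or all letters after $z$ if $z^+=0$. They are all of the other kind. Moving $z$ to the right past them is the path
\begin{equation}\label{eq:path}
z-w_1,\ \dots,\ z-w_l.
\end{equation}
If $z$ is active, this is a path to $\gamma_z$ by Section \ref{sec:words}. It is independent, because $w_j$ occurs in only one of its roots and does not occur in $\gamma_z$.

Write $\lambda=\sum_zc(z)z$, so that $c(\epsilon_i)=a_i$ and $c(\nu_j)=b_j$, and set $c(0)=0$. Let $c^*(z)$ be the coefficient of $z$ in the final weight of \eqref{eq:path}. Outside the last row of the table, \eqref{eq:refl} gives $c^*(z)=c_l$, where
\begin{equation}\label{eq:rec}
c_0=c(z),\qquad c_j=\begin{cases}c_{j-1}&\text{if }c_{j-1}\,(z,z)=c(w_j)\,(w_j,w_j),\\ c_{j-1}-2&\text{otherwise.}\end{cases}
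\end{equation}

\subsection{The additional root in type D}
Consider type D with $r\geq2$, and put $\gamma_\pm=\epsilon_{r-1}\pm\epsilon_r$. Let $\ell$ be the number of letters $\nu_j$ to the right of $\epsilon_{r-1}$. We use the following path to $\gamma_+$.
\begin{enumerate}
\item[(I)] Move $\epsilon_r$ to the end of the word.
\item[(II)] Move $\epsilon_{r-1}$ to the right past the $\ell$ letters that now separate it from $\epsilon_r$.
\item[(III)] If $d>0$, reflect in $\epsilon_r$.
\end{enumerate}

\begin{lemma}\label{lem:D}
Let $\lambda\in P_0^+$, and suppose that $V_\Sigma(\lambda)$ is $\gamma_-$-finite. Put $c=c^*(\epsilon_r)$. The following are equivalent:
\begin{enumerate}
\item $V_\Sigma(\lambda)$ is $\gamma_+$-finite;
\item the final weight of the above path is $\gamma_+$-dominant;
\item $c\geq0$ or $a_{r-1}+c\geq2(\ell+d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_i',b_j'$ for the coefficients of the current weight on the path. They are integers. The $a_i'$ never increase, and the $b_j'$ never decrease, so $b_j'\geq0$. By Corollary \ref{cor:nec} we always have $a'_{r-1}\geq a'_r$. The same corollary shows that (1) implies (2).

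The pairing of the current weight with $\epsilon_i-\nu_j$ is $2a_i'+b_j'$. The step in this root is degenerate when this value is $0$, and critical when it is $2$. Step (III) is degenerate when $0\leq c<d$, and critical when $d<c\leq2d$.

Assume (2). Then $a'_{r-1}\geq|a'_r|$ along the whole path. No step in (II) is critical, since such a step would start with $a'_{r-1}\leq1$ and make $a'_{r-1}$ negative. A degenerate step in (II) requires $a'_{r-1}=0$, and hence $c=0$. So if $c<0$, then (II) and (III) have no degenerate step, and the final coefficients of $\epsilon_{r-1},\epsilon_r$ are $a_{r-1}-2\ell$ and $c-2d$. This proves (3).

Still assuming (2), we claim that if some step is critical, then no step is degenerate. The successive values in (I) are $2a'_r+b_j$. Since $b_j\geq b_{j+1}$, they weakly decrease, and they drop by at least $4$ after each nondegenerate step. If one of them is $2$, then none is $0$. In that case also $c<0$, because $a'_r\leq1$ just before the critical step. So (II) and (III) have no degenerate step either. If instead (III) is critical, then $c>0$. All values in (I) are then positive, and (II) has no degenerate step. This proves the claim. No singular root is proportional to $\gamma_+$, so Proposition \ref{prop:deform} gives (1).

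Finally assume (3). The final coefficients of $\epsilon_{r-1},\epsilon_r$ are at least $a_{r-1}-2\ell$ and $c-2d$, so the second alternative implies (2). If $c\geq0$, then $a'_{r-1}\geq c$ at the end of (II), and the final coefficient of $\epsilon_r$ is $c-2\min(c,d)\geq-c$. Again (2) holds.
\end{proof}

\subsection{The remaining exceptional pairs}\label{sec:exc}
We use the root data of \cite[Sec.~4]{Sh} and take a shortest path to each principal root. A path of length at most one is always independent.
\begin{enumerate}
\item The pair $(\mathfrak{ag}(1|2),\mathfrak d(2,1;3))$ has no singular roots.
\item For $(\ab(1|3),\mathfrak d(2,1;2)\times\fsl(2))$ we have $\Pi=\{\epsilon_1-\epsilon_2,\epsilon_2-\epsilon_3,\epsilon_3\}$, and the singular roots are $(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)/2$. Only the sign of $(\epsilon_1-\epsilon_2-\epsilon_3)/2$ is left undetermined by $\Pi$. So shortest paths have length at most one.
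\item For $(\ab(1|3),\mathfrak{gosp}(2|4))$ we have $\Pi=\{\epsilon_1-\epsilon_2,\epsilon_2,\delta\}$, and the singular roots are $(\pm\epsilon_1\pm\epsilon_2\pm\delta)/2$. Only the signs of $\beta_\pm=(\delta-\epsilon_1\pm\epsilon_2)/2$ are undetermined, and the bases inducing $\Pi$ are
\[
\{\beta_-,\epsilon_2,\epsilon_1-\epsilon_2\},\qquad\{-\beta_-,\beta_+,\epsilon_1-\epsilon_2\},\qquad\{\epsilon_2,-\beta_+,\delta\}.
\]
The only shortest path of length greater than one is $\beta_-,\beta_+$, from the first base to $\delta$. It is independent.
\end{enumerate}

\subsection{The sets $P_\Sigma^+$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity follows from Lemma \ref{lem:int}(1) and Corollary \ref{cor:nec}. Conversely, let $\lambda\in P_0^+$, and suppose that for each $\gamma\in\Pi$ the final weight of the path chosen above is $\gamma$-dominant. By Corollary \ref{cor:indep}, $V_\Sigma(\lambda)$ is $\gamma$-finite for all $\gamma\in\Pi$ other than $\gamma_+$ in type D. Lemma \ref{lem:D} then covers $\gamma_+$, and Lemma \ref{lem:int}(1) gives $\lambda\in P_\Sigma^+$.
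\end{proof}

\begin{thm}\label{thm:explicit}
Let $\Sigma$ be any base of a pair in Table \ref{table}, with coordinates as in Section \ref{sec:words}. Outside the last row, $P_\Sigma^+$ consists of the $\lambda\in P_0^+$ such that
\begin{enumerate}
\item $c^*(z)\geq c(z^+)$ for every active letter $z$, where $c^*$ is given by \eqref{eq:rec};
\item in type D with $r\geq2$, either $c^*(\epsilon_r)\geq0$ or $a_{r-1}+c^*(\epsilon_r)\geq2(\ell+d)$.
\end{enumerate}
For $(\ab(1|3),\fsl(1|4))$ we have $P_\Sigma^+=\{0\}\cup\{\lambda\in P_0^+:c(z)\geq4\}$, where $z$ is the first letter of the word.
\end{thm}

\begin{proof}
The path \eqref{eq:path} preserves the coefficient of $z^+$ and the integrality and parity conditions. So for $\lambda\in P_0^+$ its final weight is $\gamma_z$-dominant exactly when $c^*(z)\geq c(z^+)$. Now apply Corollary \ref{cor:indep} and Lemma \ref{lem:D}.

In the last row the only condition is $c^*(z)\geq0$ for the word $zw$, and $\pair\lambda{z-w}=\pm(a_1+3b_1)/2$, with the plus sign when $z=\nu_1$. The degenerate weights in $P_0^+$ are $0$ and, when $z=\nu_1$, the weight $2\epsilon_1$, which has $c^*(z)=-2$. All other weights have $c^*(z)=c(z)-4$.
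\end{proof}

\begin{example}
For $(\gl(2|4),\osp(2|4))$, take the word $\epsilon_1\nu_1\nu_2\epsilon_2$ and $\lambda=4\epsilon_1-6\nu_1-6\nu_2$. The path to $\epsilon_1-\epsilon_2$ has two steps, and the first is critical. We find $c^*(\epsilon_1)=0=c(\epsilon_2)$, so $\lambda\in P_\Sigma^+$.
\end{example}

\begin{remark}
For the bases used in \cite{Sh}, Theorem \ref{thm:explicit} corrects two entries of \cite[Table~2]{Sh}. In the fourth row of our table $a_r$ may be odd, as the standard representation shows for $r=1$, $s=0$. In type D with $d>0$, the lower bound on $b_s$ depends on $a_r$ as well. For instance, $2\nu_1+2\epsilon_1+2\epsilon_2$ is not spherical for the word $\nu_1\epsilon_1\epsilon_2$, since $c^*(\nu_1)=-2$.
\end{remark}

\section{Simple spherical modules}\label{sec:simple}

Let $(\fg,\fk)=(\gl(m|2n),\osp(m|2n))$, and let $\fh$ be the diagonal Cartan subalgebra. We arrange that $\theta$ is minus the transpose on $\gl(m)$, and that $\fa^*\subseteq\fh^*$ is spanned by the $\epsilon_i$ and the $\nu_j=(\delta_{2j-1}+\delta_{2j})/2$. Let $\Sigma$ have the word $\epsilon_1\cdots\epsilon_m\nu_1\cdots\nu_n$. Then $\fn_\Sigma$ is upper triangular and $P_\Sigma^+=P_0^+$. In the coordinates \eqref{eq:XY}, this set is defined by the conditions that each $x_i-x_{i+1}$ is a positive odd integer and each $y_{j+1}-y_j$ is an integer at least $2$.

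A finite-dimensional simple module with a nonzero coinvariant embeds in $\FF$, up to parity. By Lemma \ref{lem:F} its image is $V_\Sigma(\lambda)$ for some $\lambda\in P_\Sigma^+$. Theorem \ref{thm:C} therefore says that, for $\lambda\in P_\Sigma^+$, the module $V_\Sigma(\lambda)$ is simple exactly when $\lambda$ has no obstruction. This is the content of Propositions \ref{prop:nonsimple} and \ref{prop:simple}.

\subsection{Obstructions give submodules}
Fix a weight in $P_\Sigma^+$ with an obstruction $(q,k)$. Its set $Y$ is the disjoint union of the pairs $\{y_j-1,y_j\}$, and $q-2k\notin Y$. So there is an index $l\geq k$ with
\begin{equation}\label{eq:y}
y_j=q-2(l-j)\quad(l-k<j\leq l),\qquad q-2k-y_j\in\Z_{>0}\quad(j\leq l-k).
\end{equation}
We keep $y_1,\dots,y_n$ fixed and let the $x_t$ vary. Let $H_i$ be the affine space of all $\lambda\in\fa^*$ with these $y_j$ and with $x_i=q$. Put
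\[
\eta_i=2\sum_{j=l-k+1}^{l}(\epsilon_i-\nu_j),\qquad g(x)=\prod_{j=1}^k(x-q+2j-1)^2.
\]

\begin{lemma}\label{lem:shap}
For $1\leq i\leq m$ there is a polynomial map $u_i$ from $H_i$ to the weight space $(\UU\fn_\Sigma^-)_{-\eta_i}$ such that
\begin{equation}\label{eq:shap}
u_i(\lambda)f_\lambda=\Big(\prod_{t>i}g(x_t)\Big)f_{\lambda-\eta_i}\qquad\text{for all }\lambda\in H_i.
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $i$.

\emph{The case $i=m$.} Consider the path that moves $\epsilon_m$ past $\nu_1,\dots,\nu_l$, and let $\Sigma'$ be its last base. For any initial weight, the pairing with $\epsilon_m-\nu_j$ at the $j$th step is
\begin{equation}\label{eq:value}
2(x_m+2e-y_j+1),
\end{equation}
where $x_m,y_j$ are coordinates of the initial weight and $e$ is the number of earlier degenerate steps.

Fix one $\lambda\in H_m$. By \eqref{eq:y} all the values \eqref{eq:value} are positive, so the final weight is $\lambda'=\lambda-2\sum_{j\leq l}(\epsilon_m-\nu_j)$. Now start from $\mu=\lambda-\eta_m$. It has $x_m=q-2k$, and its $y_j$ are lowered by $1$ for $l-k<j\leq l$. The values \eqref{eq:value} for $\mu$ are at least $4$ in the first $l-k$ steps, and $0$ in the last $k$ steps. So no step is critical for $\mu$, and its final weight is again $\lambda'$. Lemma \ref{lem:incl} gives
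\[
V_\Sigma(\mu)=V_{\Sigma'}(\lambda')\subseteq V_\Sigma(\lambda).
\]
Hence $f_\mu=u_mf_\lambda$ for some $u_m\in(\UU\fn_\Sigma^-)_{-\eta_m}$.

Every other point of $H_m$ is $\lambda+\zeta$ with $\zeta$ in the span of $\epsilon_1,\dots,\epsilon_{m-1}$. Such a $\zeta$ is orthogonal to each simple root $\alpha$ occurring in $\eta_m$. The corresponding spaces $\fg_{-\alpha}$ kill $f_\zeta$ by Lemma \ref{lem:F}(3), and they generate an algebra containing $u_m$. Therefore $u_mf_{\lambda+\zeta}=(u_mf_\lambda)f_\zeta=f_{\mu+\zeta}$. So the constant map $u_m$ works.

\emph{The step from $i+1$ to $i$.} We follow the method of \cite{Sha}. Let $\alpha=\epsilon_i-\epsilon_{i+1}$, and let $E,F$ be the matrix units of weights $\alpha,-\alpha$. Then $E-F\in\fk$. Suppose $\xi\in\fa^*$ has $x_i(\xi)-x_{i+1}(\xi)=N$, a positive even integer. Then $EF^pf_\xi=p(N-p)F^{p-1}f_\xi$. It follows that $F^Nf_\xi$ is $\fn_\Sigma$-invariant and that $\ev(F^{p+1}f_\xi)=p(N-p)\ev(F^{p-1}f_\xi)$. Thus
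\begin{equation}\label{eq:sl2}
F^Nf_\xi=C_Nf_{\xi-N\alpha},\qquad C_N=\big(1\cdot3\cdots(N-1)\big)^2.
\end{equation}

For arbitrary $\lambda\in H_i$, put $N=x_{i+1}-q$ and $\xi=\lambda+N\alpha$. This exchanges $x_i$ and $x_{i+1}$, so $\xi\in H_{i+1}$. Define
\[
u_i(\lambda)=\sum_{p=0}^{2k}\binom{N+2k}{p}(\ad F)^p\big(u_{i+1}(\xi)\big)\,F^{2k-p}.
\]
This is polynomial in $\lambda$ and has weight $-\eta_{i+1}-2k\alpha=-\eta_i$.

The simple root $\alpha$ does not occur in $\eta_{i+1}$, so $u_{i+1}(\xi)$ commutes with $E$. It has weight $2k$ for $[E,F]$, and the adjoint action is locally finite, so it is killed by $(\ad F)^{2k+1}$. When $N$ is a positive even integer we therefore have
\[
u_i(\lambda)F^N=F^{N+2k}u_{i+1}(\xi).
\]
Apply both sides to $f_\xi$, and use the induction hypothesis and \eqref{eq:sl2} for $\xi$ and for $\xi-\eta_{i+1}$. The result is
\[
C_N\,u_i(\lambda)f_\lambda=C_{N+2k}\Big(\prod_{t>i+1}g(x_t)\Big)f_{\lambda-\eta_i}.
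\]
Since $C_{N+2k}/C_N=g(x_{i+1})$, this proves \eqref{eq:shap} on a Zariski dense subset of $H_i$. Evaluated at any element of $\UU\fg$, both sides of \eqref{eq:shap} are polynomial in $\lambda$. So the identity holds on all of $H_i$.
\end{proof}

\begin{prop}\label{prop:nonsimple}
If $\lambda\in P_\Sigma^+$ has an obstruction, then $V_\Sigma(\lambda)$ is not simple.
\end{prop}

\begin{proof}
Let $(q,k)$ be the obstruction, with $q=x_i$. The zeros $q-1,q-3,\dots,q-2k+1$ of $g$ lie outside $X(\lambda)$. By Lemma \ref{lem:shap}, $V_\Sigma(\lambda)$ contains the nonzero proper submodule $V_\Sigma(\lambda-\eta_i)$.
\end{proof}

\subsection{Submodules give obstructions}
For a dominant weight $\lambda$, let $K(\lambda)$ be the Kac module, which is the universal finite-dimensional module of highest weight $\lambda$, and let $L(\lambda)$ be its simple quotient. Take $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$ and $\rho=\sum_i(m+1-i)\epsilon_i-\sum_jj\delta_j$. The sets in \eqref{eq:XY} are then $X(\lambda)=\{(\lambda+\rho,\epsilon_i)\}$ and $Y(\lambda)=\{(\lambda+\rho,\delta_j)\}$, which make up the usual weight diagram of $\lambda$.

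We need the following consequence of Brundan's formula for the groups $\Ext^\bullet(K(\mu),L(\lambda))$ in the category of finite-dimensional weight modules \cite[Cor.~3.39 and Thm.~4.51]{B}. See \cite[Lem.~6.10]{MS} for the formulation by weight diagrams.

\begin{thm}[Brundan]\label{thm:brundan}
Let $\lambda,\mu$ be dominant integral weights with $\Ext^1(K(\mu),L(\lambda))\neq0$. Then there are integers $p<q$, with $q\in X(\lambda)\cap Y(\lambda)$ and $p\notin X(\lambda)\cup Y(\lambda)$, such that $X(\mu)$ and $Y(\mu)$ arise from $X(\lambda)$ and $Y(\lambda)$ by replacing $q$ with $p$.
\end{thm}

\begin{prop}\label{prop:simple}
If $\lambda\in P_\Sigma^+$ and $V=V_\Sigma(\lambda)$ is not simple, then $\lambda$ has an obstruction.
\end{prop}

\begin{proof}
The module $V$ is a quotient of $K(\lambda)$, and typical Kac modules are simple. So $X(\lambda)$ meets $Y(\lambda)$. The supertrace vanishes on $\fk$, and twisting by a multiple of it shifts all $x_i$ and $y_j$ by the same constant. We may thus assume that they are all integers.

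Let $R\neq0$ be the maximal proper submodule of $V$, and let $\mu$ be a maximal $\fh$-weight of $R$. The space $R_\mu$ is $\fn_\Sigma$-invariant. By Lemma \ref{lem:F} we get $\mu\in\fa^*$, $R_\mu=\C f_\mu$ and $\lambda-\mu\in2\N\Sigma\setminus\{0\}$. Moreover $\mu\in P_\Sigma^+$, since $V_\Sigma(\mu)\subseteq V$.

Apply the duality $\vee$ that preserves weights and fixes the simple modules. We obtain an exact sequence
\[
0\to L(\lambda)\to V^\vee\to R^\vee\to0
\]
in which $L(\lambda)$ is the socle of $V^\vee$. Since $\mu$ is a maximal weight of $R^\vee$, there is a nonzero map $K(\mu)\to R^\vee$. It does not lift to $V^\vee$: the image of a lift would contain the socle, whereas $\lambda$ is not a weight of $K(\mu)$. Hence $\Ext^1(K(\mu),L(\lambda))\neq0$. Let $p<q$ be given by Theorem \ref{thm:brundan}.

Both $Y(\lambda)$ and $Y(\mu)$ are disjoint unions of pairs of consecutive integers. Such a set has an even number of elements below any integer that it does not contain. Suppose an integer strictly between $p$ and $q$ were missing from $Y(\lambda)$. It would be missing from $Y(\mu)$ too, and the two counts below it would differ by one, which is impossible. So $p+1,\dots,q\in Y(\lambda)$. Next, the number of elements of $Y(\mu)$ below $q$ exceeds the number of elements of $Y(\lambda)$ below $p$ by $q-p$. Both numbers are even, so $q-p=2k$ with $k\geq1$.

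Finally let $q=x_i(\lambda)$. If $i<m$ and $x_{i+1}(\lambda)>p$, then $x_i(\mu)=x_{i+1}(\lambda)$. This makes $x_i(\lambda)-x_i(\mu)$ odd, contrary to $\lambda-\mu\in2\N\Sigma$. As $p\notin X(\lambda)$, none of $p,\dots,q-1$ lies in $X(\lambda)$. So $(q,k)$ is an obstruction.
\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\subsection{The counterexample}
We recall the statement of \cite[Conj.~1.2]{Sh}. Suppose that $\lambda\in P_\Sigma^+$ is \emph{fully reflectable}: for every base $\Sigma'$ there is a weight $\lambda_{\Sigma'}$ with $V_\Sigma(\lambda)\cong V_{\Sigma'}(\lambda_{\Sigma'})$. Put $m(\beta)=-\frac12\sdim\fg_\beta-\sdim\fg_{2\beta}$. The conjecture predicts that $V_\Sigma(\lambda)$ is simple exactly when
\begin{equation}\label{eq:conj}
\pair{\lambda_{\Sigma'}}\beta\notin\{m(\beta)+1,\dots,2m(\beta)\}
\end{equation}
for all $\Sigma'$ and all non-isotropic $\beta\in\Sigma'$ with $m(\beta)\in\N$. For our pair, the even roots have $m(\beta)<0$ and the singular roots have $m(\beta)=1$. So \eqref{eq:conj} only excludes the value $2$ at singular simple roots.

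\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $m=3$, $n=2$ and $\lambda=2\epsilon_1-2\nu_2\in P_\Sigma^+$. Then $X(\lambda)=\{1,2,5\}$ and $Y(\lambda)=\{1,2,4,5\}$, so $(5,1)$ is an obstruction. Thus $V_\Sigma(\lambda)$ is not simple. In fact $\eta_1=\lambda$, so it contains the constant function.

Every word is reached from $\epsilon_1\epsilon_2\epsilon_3\nu_1\nu_2$ by exchanges $\epsilon_i\nu_j\mapsto\nu_j\epsilon_i$. When the exchange $(i,j)$ takes place, $\epsilon_i$ has passed exactly $\nu_1,\dots,\nu_{j-1}$, and $\nu_j$ has been passed by exactly $\epsilon_{i+1},\dots,\epsilon_3$. By induction, the coefficients of these two letters at that moment do not depend on the order of the exchanges. Formula \eqref{eq:refl} gives the following values.
\[
\begin{array}{l|cccccc}
(i,j)&(3,1)&(3,2)&(2,1)&(2,2)&(1,1)&(1,2)\\ \hline
\text{pairing with }\epsilon_i-\nu_j\text{ before}&0&-2&0&0&4&0\\
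\text{pairing with }\nu_j-\epsilon_i\text{ after}&0&4&0&0&-2&0
\end{array}
\]
No entry of the first row is $2$. By Lemma \ref{lem:incl}, $V_\Sigma(\lambda)=V_{\Sigma'}(\lambda_{\Sigma'})$ for the base $\Sigma'$ of every word. The two rows together list the pairings of the weights $\lambda_{\Sigma'}$ with all singular simple roots, so \eqref{eq:conj} holds for these bases. Every other base is conjugate to one of them under the little Weyl group. Its elements are represented in the connected group of $\fk_{\bar0}$, which acts on $V_\Sigma(\lambda)$ preserving $\ev$. Hence $\lambda$ is fully reflectable and satisfies \eqref{eq:conj} for every base, although $V_\Sigma(\lambda)$ is not simple.
\end{proof}

\begin{thebibliography}{RSSS}

\bibitem[AS]{AS} A.~Alldridge and S.~Schmittner, \emph{Spherical representations of Lie supergroups}. J.~Funct.~Anal.\ 268 (2015), 1403--1453.

\bibitem[B]{B} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}. J.~Amer.~Math.~Soc.\ 16 (2003), 185--231.

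\bibitem[H]{H} S.~Helgason, \emph{A duality for symmetric spaces with applications to group representations}. Adv.~Math.\ 5 (1970), 1--154.

\bibitem[MS]{MS} I.~M.~Musson and V.~Serganova, \emph{Combinatorics of character formulas for the Lie superalgebra $\gl(m,n)$}. Transform.~Groups 16 (2011); arXiv:1104.1668.

\bibitem[RSSS]{RSSS} S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}. arXiv:2606.11407 (2026).

\bibitem[SS]{SS} S.~Sahi and H.~Salmasian, \emph{The Capelli problem for $\gl(m|n)$ and the spectrum of invariant differential operators}. Adv.~Math.\ 303 (2016); arXiv:1506.03107.

\bibitem[S]{S} V.~Serganova, \emph{Kac--Moody superalgebras and integrability}. In: Developments and trends in infinite-dimensional Lie theory (2011), 169--218.

\bibitem[SV]{SV} A.~N.~Sergeev and A.~P.~Veselov, \emph{Symmetric Lie superalgebras and deformed quantum Calogero--Moser problems}. Adv.~Math.\ 304 (2017); arXiv:1412.8768.

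\bibitem[Sha]{Sha} N.~N.~Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}. Funct.~Anal.~Appl.\ 6 (1972), 307--312.

\bibitem[Sh]{Sh} A.~Sherman, \emph{On the Cartan--Helgason theorem for supersymmetric pairs}. arXiv:2403.19145, revised version.

\end{thebibliography}

\end{document}
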